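\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\gep}{\varepsilon}
\newcommand{\gO}{\Omega}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bP}{\mathbf P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\sU}{\mathsf U}
\newcommand{\sD}{\mathsf D}
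\newcommand{\sS}{\mathsf S}
\newcommand{\hh}{\mathsf h}
\newcommand{\sg}{\mathsf g}
\newcommand{\tO}{\widetilde O}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Trel}{T^N_{\mathrm{rel}}}
\newcommand{\Tmix}{T^N_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}

\title{Sharp relaxation time asymptotics for bubbles on a sticky substrate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We consider the corner-flip dynamics of a nonnegative lattice path with $2N$ steps, which earns a factor $\gl>2$ at each contact with a wall and is lifted by a force $\gs/N$. Lacoin and Yang determined the relaxation time of this chain up to polynomial factors. We find its order for all $\gl>2$ and $\gs\ge0$, and an explicit asymptotic equivalent whenever $\gs$ differs from $\gs_0=\frac12\log(\gl-1)$. The relaxation time is equivalent to $N/I(\gl,\gs)$ for $\gs<\gs_0$, is of order $N^2$ for $\gs=\gs_0$, and obeys an Eyring--Kramers formula for $\gs>\gs_0$.

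For $\gs=0$ the spectral gap is equivalent to $\arcsin^2(1-2/\gl)/(4N)$ and the mixing time is of order $N^2$. This proves the conjectures of Caputo, Martinelli and Toninelli on the localized phase of the pinning model with a wall.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the time that a one-dimensional interface above a wall needs to reach equilibrium when it feels two opposing effects:
\begin{itemize}
\item[(A)] each contact with the wall multiplies its weight by $\gl$;
\item[(B)] a uniform force of intensity $\gs/N$ lifts it.
\end{itemize}
The interface is a nonnegative nearest-neighbor path with $2N$ steps, and it evolves by flipping corners.

With (A) alone this is the wetting model, which is localized at the wall when $\gl>2$, see \cite{Gia}. For $\gl\le2$ the relaxation time is of order $N^2$ \cite{CMT}, and cutoff has been studied in \cite{Yang}. For $\gl>2$, Caputo, Martinelli and Toninelli \cite{CMT} placed the relaxation time between $cN$ and $CN^2$, and the mixing time between $cN^2$ and $CN^2\log N$. They conjectured that both lower bounds give the true order, and announced the result on the relaxation time for $\gl$ at least of order $N^4$. We know of no proof for fixed $\gl$. With (B) alone and no wall, the dynamics is the weakly asymmetric exclusion process on a segment, for which we refer to \cite{Lab,LL}.

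The combination of (A) and (B) was introduced by Lacoin and Yang \cite{LY}. They discovered a dynamical transition between polynomial and exponential relaxation, computed the exponential rate, and proved metastability. Related metastable polymer models appear in \cite{CLMST,LT}. In both phases, the upper and lower bounds of \cite{LY} differ by an unspecified power of $N$.

We remove this polynomial uncertainty for all $\gl>2$ and $\gs\ge0$. Off the transition line we also compute the leading constant.

The proofs rest on a counting identity. An excursion away from the wall has one more local maximum than it has interior local minima, and it can be enlarged at each of its two ends at a cost $1/\gl$. The balance $1-2/\gl$ does not depend on the shape of the excursion. It is the contact slope found at equilibrium in \cite{LT} and conjectured for the dynamics in \cite{Lac}. For $\gl=\infty$ the identity reduces to the constant drift of the area used in \cite{Lac}. For finite $\gl$, we use it to build flows whose divergence can be computed configuration by configuration. No local equilibrium at the moving contact points is then needed.

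\section{Model and results}

\subsection{The setup}

\subsubsection{The static model}
Let $\gO_N$ be the set of paths $\xi=(\xi_x)_{x=0}^{2N}$ with values in $\mathbb Z_+$, with $\xi_0=\xi_{2N}=0$ and increments $\eta_x:=\xi_x-\xi_{x-1}\in\{-1,1\}$. Throughout, $\gl>2$ and $\gs\ge0$ are fixed and $\gamma:=\gs/N$. The equilibrium measure is
\[
\mu(\xi)\propto\gl^{H(\xi)}e^{\gamma A(\xi)},\qquad H(\xi):=\#\{0<x<2N:\xi_x=0\},\qquad A(\xi):=\sum_x\xi_x .
\]
An \emph{excursion} is the portion of a path between two consecutive zeros, and its \emph{size} is half its length. The largest size is denoted by $L_{\max}(\xi)$.

\subsubsection{The dynamics}
A site $0<x<2N$ is a \emph{peak} of $\xi$ if $\xi_{x\pm1}=\xi_x-1\ge1$, and a \emph{valley} if $\xi_{x\pm1}=\xi_x+1$. In either case $\xi^x$ is the path with this corner flipped. The heat-bath dynamics flips a peak at rate
\[
r_x(\xi):=\frac1{1+e^{2\gamma}}\ \text{ if }\xi_x\ge3,\qquad r_x(\xi):=\frac{\gl}{\gl+e^{2\gamma}}\ \text{ if }\xi_x=2,
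\]
and performs the reverse move at rate $1-r_x(\xi)$. It is reversible for $\mu$. With $\nabla_xf(\xi):=f(\xi)-f(\xi^x)$, the Dirichlet form and the relaxation time are
\[
\cE(f):=\mu\Big[\sum_{x\text{ peak}}r_x(\nabla_xf)^2\Big],\qquad \Trel:=\sup_f\frac{\Var_\mu(f)}{\cE(f)} .
\]

\subsection{Earlier results}
Set
\[
d:=1-\frac2\gl,\qquad \rho:=\frac{\gl-2}{\gl-1},\qquad \gs_0:=\frac12\log(\gl-1),\qquad F:=\log\cosh\gs_0 ,
\]
so that $\tanh\gs_0=d$, and
\[
V(y):=\int_0^y(F-\log\cosh t)\dd t .
\]
The function $V$ is strictly concave on $\mathbb R_+$, with its maximum at $\gs_0$. The free energies of the pinned and unpinned states computed in \cite{LY} are $F$ and $G(\gs)=F-V(\gs)/\gs$. The activation energy of \cite{LY} is $E=0$ for $\gs\le\gs_0$, and
\[
E=\frac{V(\gs_0)-\max(V(\gs),0)}{\gs}\qquad\text{for }\gs>\gs_0 .
\]
The main theorem of \cite{LY} (Theorem 2.7; we use the numbering of the arXiv version) states that
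\[
cN\le\Trel\le CN^C\ \text{ if }0<\gs\le\gs_0,\qquad cN^{-2}\le\Trel\,e^{-2NE}\le CN^C\ \text{ if }\gs>\gs_0 .
\]

For $\gs\ge\gs_0$ we write $\ell^*:=\gs_0/\gamma$. For $\gs>\gs_0$ the two wells are
\[
\cW_1:=\{L_{\max}\le\ell^*\},\qquad \cW_2:=\{L_{\max}>\ell^*\}.
\]
We use the following result, for $\gs>\gs_0$ only.

\begin{proposition}[{\cite[Propositions 5.8 and 5.9]{LY}}]\label{wells}
If $\gs>\gs_0$, the chains restricted to $\cW_1$ and to $\cW_2$ have spectral gap at least $cN^{-C}$. In particular, for $N$ large and every $f$,
\[
\sum_{i=1,2}\mu\big[(f-\mu(f\mid\cW_i))^2\ind_{\cW_i}\big]\le N^{C}\cE(f).
\]
\end{proposition}

\subsection{Dynamics results}

For $0\le\gs<\gs_0$, define $\kappa>0$ and $I=I(\gl,\gs)$ by
\begin{equation}\label{defI}
\int_0^{\gs_0}\frac{\dd y}{\sqrt{\gs^2+\kappa\cosh^2y}}=1,\qquad
I:=\frac14\int_0^{\gs_0}\frac{\big(\sqrt{\gs^2+\kappa\cosh^2y}-\gs\big)^2}{\cosh^2y\,\sqrt{\gs^2+\kappa\cosh^2y}}\dd y .
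\end{equation}
For $\gs=0$ this gives $\sqrt\kappa=\arcsin d$ and $I=\frac14\arcsin^2d$. Let $\omega>1$ be the solution of
\begin{equation}\label{defomega}
\omega\tanh(\omega\gs_0)=1/d ,
\end{equation}
and for $\gs>\gs_0$ set
\[
B:=\frac{4\pi}{(\gl-2)\,\rho\,(\omega^2-1)\,\gs(\gs-\gs_0)} .
\]

\subsubsection*{The main result}

\begin{theorem}\label{main}
Let $\gl>2$. The following hold as $N\to\infty$.
\begin{itemize}
\item[(i)] If $0\le\gs<\gs_0$, then $\Trel\sim N/I(\gl,\gs)$.
\item[(ii)] If $\gs=\gs_0$, then $cN^2\le\Trel\le CN^2$.
\item[(iii)] If $\gs>\gs_0$, then
\[
\Trel\sim\begin{cases}
B\,e^{\gs_0/d}\;N\,e^{2NE}&\text{if }G(\gs)>F,\\[2mm]
B\,\dfrac{4\sqrt\gs\,(\tanh\gs)^{3/2}\,e^{-(\gs-\gs_0)/d}}{\sqrt\pi\,\gl\rho\,(\tanh\gs-d)^2}\;\sqrt N\,e^{2NE}&\text{if }G(\gs)\le F.
\end{cases}
\]
\end{itemize}
\end{theorem}

\begin{rem}
On the line $\gs=\gs_0$ we obtain the order only: we do not prove that $N^{-2}\Trel$ converges. As in the main theorem of \cite{LY}, the range $\gl\le2$ is not considered.
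\end{rem}

\subsubsection*{Mixing time}
Let $\Tmix(\gep)$ be the first time at which the total variation distance to $\mu$, from the worst initial path, is at most $\gep$.

\begin{corollary}\label{mix}
Let $\gl>2$ and $\gep\in(0,1)$. If $0\le\gs<\gs_0$, then $\Tmix(\gep)$ is of order $N^2$. If $\gs>\gs_0$, then $\Tmix(\gep)\sim\log(1/\gep)\,\Trel$.
\end{corollary}

For $\gs=0$, Theorem \ref{main}(i) and Corollary \ref{mix} prove the two conjectures of \cite{CMT} recalled in the introduction.

\subsubsection*{A first heuristic}
When $\gs<\gs_0$, the slowest mode is carried by the rare paths on which a macroscopic bubble survives. A bubble with slope $\tanh\hh(x/N)$ can be held in place at a cost $\frac1{8N}\int(\hh'+\gs)^2\sech^2\hh$ per unit time, provided that its contact slopes are $\pm d$. The cheapest such bubble covers the whole segment and costs $I/N$.

When $\gs>\gs_0$, the system must cross a saddle, which is a bubble of size $\ell^*$ with slope $-\tanh y$, $|y|\le\gs_0$. The linearized free boundary problem around it has a neutral translation mode, and one unstable mode $\cosh(\omega y)/\cosh y$ with rate $\gamma^2(\omega^2-1)/2$. Item (iii) is the corresponding Eyring--Kramers formula. These heuristics are not used in the proofs.

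\subsection{Organization of the paper}
Section \ref{sec:eq} contains the equilibrium estimates. In Section \ref{sec:low} we prove the lower bounds of Theorem \ref{main} with test functions, and in Section \ref{sec:up} we prove the upper bounds. Corollary \ref{mix} is proved in Section \ref{sec:mix}.

\subsection*{About notation}
The constants $c,C>0$ may depend on $\gl$ and $\gs$ and change from line to line, and $N$ is always large. We write $\tO(\cdot)$ for a bound that holds up to a power of $\log N$. An \emph{edge} is a pair $(\xi,\xi^x)$ with $x$ a peak of $\xi$, and $\xi$ is its upper end. The two ends of an edge have comparable probabilities, and all jump rates lie in $[c,1]$.

\section{Equilibrium estimates}\label{sec:eq}

We keep $\gamma=\gs/N$ fixed and give to $\xi\in\gO_n$, $1\le n\le N$, the weight
\[
w(\xi):=(2e^F)^{-2n}\gl^{H(\xi)+1}e^{\gamma A(\xi)} .
\]
The empty path has weight $1$. This weight is multiplicative under concatenation, and it is proportional to $\mu$ on $\gO_N$. We write $w[f;\cA]:=\sum_{\xi\in\cA}w(\xi)f(\xi)$ and $\cD:=w(\gO_N)\,\cE$. Let $k(m)$ be the total weight of the excursions of size $m$, and set
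\[
\gO_n^K:=\{\xi\in\gO_n:L_{\max}\le K\},\qquad u_n^K:=w(\gO_n^K).
\]
The estimates below sharpen those of \cite[Sections 3 and 4]{LY}. They use the same change of measure, which comes from \cite{Lab}.

\subsection{A single excursion}
For $h=(h_1,\dots,h_{2\ell})$, let $\bP_h$ be the law of the walk started at $0$ with independent increments such that $\bP_h(\eta_x=\pm1)\propto e^{\pm h_x}$. Let $\Exc$ be the event that its $2\ell$ steps form a positive excursion. If $\xi_{2\ell}=0$, then
\begin{equation}\label{abel}
\sum_xh_x\eta_x=\sum_x(h_x-h_{x+1})\xi_x .
\end{equation}
Hence, with $h^\ell_x:=\gamma(\ell-x+\frac12)$,
\begin{equation}\label{ktilt}
k(\ell)=\gl e^{-2\ell F}\,\bP_{h^\ell}(\Exc)\prod_{x=1}^{2\ell}\cosh h^\ell_x .
\end{equation}
Under $w$, an excursion of size $\ell$ has law $\bP_{h^\ell}(\cdot\mid\Exc)$. We denote the corresponding expectation by $\bbE_\ell$.

\begin{lemma}\label{exc}
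Let $\hh$ be continuous on $[0,1]$ and positive on $[0,\frac12)$. Suppose that $h_x=-h_{2\ell+1-x}$ and that $\max_x|h_x-\hh(x/2\ell)|\to0$ as $\ell\to\infty$. Then
\[
\bP_h(\Exc)\sim\tanh^2\hh(0)\,\Big(\pi\ell\int_0^1\sech^2\hh\Big)^{-1/2}.
\]
\end{lemma}

\begin{proof}
We use the local limit theorem for sums of independent Bernoulli variables. For fixed $j$, the sum of the $\eta_x$ over $j<x\le2\ell-j$ is centered, and takes any fixed even value with probability $(1+o(1))(\pi\ell\int\sech^2\hh)^{-1/2}$.

Consequently, given $\xi_{2\ell}=0$, the first $j$ steps and the reversed last $j$ steps converge to two independent walks with drift $\tanh\hh(0)$. Each of these stays positive with a probability that tends to $\tanh\hh(0)$ as $j\to\infty$.

It remains to exclude zeros in $[j,2\ell-j]$. By the local limit theorem for the second half of the path, the conditional law of the first half has bounded density with respect to $\bP_h$. Hoeffding's inequality gives $\bP_h(\xi_x\le0)\le e^{-cx}$ for $x\le\ell$. By symmetry, the conditional probability that $\xi_x\le0$ for some $x\in[j,2\ell-j]$ is at most $Ce^{-cj}$.
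\end{proof}

Apply the midpoint rule to the convex function $\log\cosh$ in \eqref{ktilt}. This gives
\begin{equation}\label{kup}
k(m)\le\gl e^{-2V(\gamma m)/\gamma},
\end{equation}
where the right side is read as $\gl e^{-2mF}$ if $\gamma=0$. For $\gs>0$, it also gives, uniformly in $\gep N\le\ell\le N$,
\begin{equation}\label{kasym}
k(\ell)\sim\gl\sqrt{\gamma/\pi}\,(\tanh\gamma\ell)^{3/2}\,e^{-2V(\gamma\ell)/\gamma}.
\end{equation}
Fix $\gs_2>\gs_0$ with $V(\gs_2)>0$. By concavity of $V$,
\begin{equation}\label{kexp}
k(m)\le\gl e^{-cm}\qquad\text{whenever }\gamma m\le\gs_2 .
\end{equation}

\subsection{The pinned state and the two wells}

\begin{lemma}\label{renewal}
Uniformly over $n\le N$ and $K\ge\log^3N$ with $\gamma K\le\gs_2$, we have $c\le u_n^K\le C$, and $u_n^K=(\rho+o(1))e^{\gamma n/d}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
When $\gamma=0$, an excursion of size $m$ has weight $\gl^{-(m-1)}(1-1/\gl)^m$. This is its probability for the chain on $\mathbb Z_+$ which steps up with probability $1$ from $0$ and with probability $1/\gl$ elsewhere. The stationary law of this chain gives mass $\rho/2$ to $0$ and has mean $1/(2d)$. So the excursions have mean size $1/\rho$ and mean area $1/(d\rho)$.

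An excursion of size $m$ has $A\le m^2$. Expanding $e^{\gamma A}$ and using \eqref{kexp}, we obtain
\[
\sum_{m\le K}k(m)=1+\frac{\gamma}{d\rho}+O(N^{-2}).
\]
Therefore the solution $\theta$ of $\sum_{m\le K}k(m)e^{-\theta m}=1$ is $\gamma/d+O(N^{-2})$.

The quantity $e^{-\theta n}u_n^K$ is the probability that $n$ belongs to the renewal process with interarrival law $k(m)e^{-\theta m}\ind_{m\le K}$. These laws have uniformly exponential tails and give a uniformly positive mass to $1$. The coupling proof of the renewal theorem thus applies uniformly. Their means tend to $1/\rho$, and the lemma follows.
\end{proof}

In particular, when $\gs\le\gs_0$,
\begin{equation}\label{nolarge}
\mu(L_{\max}>K)\le CNe^{-cK}.
\end{equation}

\begin{lemma}\label{wellweights}
If $\gs>\gs_0$, then
\[
w_1:=w(\cW_1)\sim\rho e^{\gs/d},\qquad
w_2:=w(\cW_2)\sim\frac{4\sqrt{\gamma/\pi}\,(\tanh\gs)^{3/2}}{\gl(\tanh\gs-d)^2}\,e^{-2V(\gs)/\gamma}.
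\]
\end{lemma}

\begin{proof}
The first statement is Lemma \ref{renewal}. For the second, consider first the paths with at least two excursions of size larger than $\ell^*$, and call these sizes $\ell_i$. Since $V$ is strictly concave and decreases on $[\gs_0,\infty)$,
\[
\sum_iV(\gamma\ell_i)\ge V\Big(\gamma\sum_i\ell_i\Big)+c\ge V(\gs)+c .
\]
There are polynomially many ways to place these excursions. So by \eqref{kup} and Lemma \ref{renewal}, such paths weigh $o(k(N))$.

The other paths of $\cW_2$ weigh $\sum u_a^{\ell^*}k(N-a-b)u_b^{\ell^*}$, where the sum is over $a+b<N-\ell^*$. By \eqref{kasym} and concavity, $k(N-j)/k(N)\le Ce^{-cj}$ in this range. For fixed $j$ this ratio tends to $(e^F\sech\gs)^{2j}$. The generating function of the Catalan numbers gives, at $\gamma=0$,
\[
\sum_{a\ge0}w(\gO_a)(e^F\sech\gs)^{2a}=\frac1{1-\frac\gl2(1-\tanh\gs)}=\frac2{\gl(\tanh\gs-d)} .
\]
We conclude by dominated convergence and \eqref{kasym}.
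\end{proof}

\section{The bottleneck and lower bounds on the relaxation time}\label{sec:low}

For $\gs>\gs_0$, set
\begin{equation}\label{defC}
\cC_N:=\frac{\rho}{BN}\,e^{(\gs-\gs_0)/d}\,e^{-2V(\gs_0)/\gamma}.
\end{equation}
By Lemma \ref{wellweights}, Theorem \ref{main}(iii) is equivalent to $\Trel\sim w_1w_2/((w_1+w_2)\cC_N)$. This section proves the following.

\begin{proposition}\label{lower}
We have
\[
\Trel\ge\begin{cases}(1-o(1))\,N/I&\text{if }\gs<\gs_0,\\ cN^2&\text{if }\gs=\gs_0,\\ (1-o(1))\,\dfrac{w_1w_2}{(w_1+w_2)\,\cC_N}&\text{if }\gs>\gs_0.\end{cases}
\]
\end{proposition}

\subsection{The case $\gs<\gs_0$}\label{sec:lowfast}
Let $\hh$ solve $\hh'=-\sqrt{\gs^2+\kappa\cosh^2\hh}$ on $[0,2]$ with $\hh(0)=\gs_0$. By \eqref{defI}, $\hh(1)=0$ and $\hh(2-t)=-\hh(t)$. The function $\sg:=-(\hh'+\gs)/2$ is positive, and
\begin{equation}\label{ode}
\sg'=-\frac\kappa2\sinh\hh\cosh\hh,\qquad \sg^2+\gs\sg=\frac\kappa4\cosh^2\hh,\qquad I=\frac12\int_0^2\sg^2\sech^2\hh .
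\end{equation}

Our test function refines the exponential one of \cite[Proposition 5.1]{CMT}. Fix $\gep>0$, and then a small $\delta>0$. Set
\[
h_x:=(1+\gep)\hh\big((x-\tfrac12)/N\big),\qquad g_x:=\tfrac12(h_x-h_{x+1}-\gamma),\qquad f:=e^{\sum_xg_x\xi_x}\ind_{\cB},
\]
where $\cB:=\{\xi>0\text{ on }[\delta N,(2-\delta)N]\}$. By \eqref{abel}, the probability $\nu:=f^2\mu/\mu(f^2)$ is proportional to $\gl^{H(\xi)}\bP_h(\xi)$ on $\cB$. By Lemma \ref{exc}, its normalizing constant is at least $cN^{-1/2}$.

Let $[L,R]$ be the excursion that covers $[\delta N,(2-\delta)N]$. Take an even $l\le\delta N$ and a path of $\gO_{l/2}$. By \eqref{abel}, the first $l$ steps follow this path with $\bP_h$-probability at most $e^{C\delta l}(2\min_{x\le l}\cosh h_x)^{-l}$. Moreover, $\sum_{\gO_{l/2}}\gl^{H+1}\le(2e^F)^l$ and $\cosh((1+\gep)\gs_0)>e^F$. So, for $\delta$ small and any event $\cA$ depending on $\eta_{l+1},\dots,\eta_{2N-l'}$,
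\[
\nu(L=l,\ R=2N-l',\ \cA)\le C\sqrt N\,e^{-c(l+l')}\,\bP_h(\cA).
\]

We combine this with the bounded differences inequality. With $\nu$-probability at least $1-e^{-c\sqrt N}$, we have $\xi\ge3$ on $[N^{2/3},2N-N^{2/3}]$ and
\[
2N\sum_{x\text{ peak}}g_x^2=I_\gep+o(1),\qquad I_\gep:=\frac18\int_0^2\big((1+\gep)\hh'+\gs\big)^2\sech^2\big((1+\gep)\hh\big).
\]
On this event no flip leaves $\cB$, and $\sum_xr_x(\nabla_xf)^2=(I_\gep+o(1))f^2/N$. Off this event the same sum is at most $2Nf^2$. Hence $\cE(f)\le(I_\gep+o(1))\mu(f^2)/N$.

By \eqref{nolarge}, $\mu(f)^2\le\mu(\cB)\mu(f^2)=o(\mu(f^2))$. Since $I_\gep\to I$ as $\gep\to0$, this proves the first case of Proposition \ref{lower}.

\subsection{A reaction coordinate for the critical bubble}\label{sec:saddle}
For the rest of this section we assume $\gs\ge\gs_0$. Define
\begin{gather*}
\phi(y):=\frac{\cosh\omega y\,\cosh y}{\cosh\gs_0},\qquad \Theta(y):=\int_0^y\phi,\qquad Q:=\int_{-\gs_0}^{\gs_0}\phi^2\sech^2,\\
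\bar X(t):=\int_{-t}^t\cosh\omega y\,\Big(1-\frac{\cosh y}{\cosh t}\Big)\dd y,\qquad \mathsf b(t):=d\cosh\omega t-\frac{\sinh\omega t}\omega .
\end{gather*}
We need the identities
\begin{gather}
\bar X'(\gs_0)=2d\,\Theta(\gs_0),\qquad \mathsf b'(\gs_0)=0,\qquad \mathsf b(\gs_0)=\frac{\omega^2-1}2\bar X(\gs_0),\label{id1}\\
2d\,\Theta(\gs_0)^2=\frac Q{\omega^2-1}+\int_{-\gs_0}^{\gs_0}\Theta^2\sech^2 .\label{id2}
\end{gather}
To check them, put $\varphi:=\phi\sech^2$. Then
\[
(\omega^2-1)\Theta(y)=\cosh^2y\;\varphi'(y)=\frac{\omega\sinh\omega y\cosh y-\cosh\omega y\sinh y}{\cosh\gs_0}.
\]
Together with \eqref{defomega}, this gives \eqref{id1} and $\varphi(\gs_0)=d(\omega^2-1)\Theta(\gs_0)$. An integration by parts gives
\[
(\omega^2-1)\int\Theta^2\sech^2=\int\Theta\varphi'=2\Theta(\gs_0)\varphi(\gs_0)-Q,
\]
which is \eqref{id2}.

Set
\begin{equation}\label{defs}
s^2:=\frac{\gamma Q}{\omega^2-1},\qquad \alpha:=\frac{\sqrt{2d\gamma}\,\Theta(\gs_0)}s,\qquad \chi:=\frac\gamma{s^2}\int_{-\gs_0}^{\gs_0}\Theta^2\sech^2 .
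\end{equation}
The numbers $\alpha$ and $\chi$ do not depend on $N$, and \eqref{id2} says that $\alpha^2=1+\chi$.

\subsubsection*{Good paths}
The \emph{window} is the set of paths with $|L_{\max}-\ell^*|\le\sqrt N\log N$. For a path in the window, let $[L,R]$ be its leftmost largest excursion, let $\ell$ be the size of this excursion, and set
\[
x_0:=\frac{L+R}2,\quad y_x:=\gamma(x-x_0),\quad \tau:=\sqrt{2d\gamma}\,(\ell-\ell^*),\quad \bar\xi_x:=\frac1\gamma\log\frac{\cosh\gamma\ell}{\cosh y_x}.
\]
Such a path is \emph{good} if
\begin{itemize}
\item[(G1)] all its other excursions have size at most $\log^3N$;
\item[(G2)] $\xi\ge3$ on $[L+\log^3N,R-\log^3N]$;
\item[(G3)] $|\xi_x-\bar\xi_x|\le\sqrt N\log^2N$ on $[L,R]$;
\item[(G4)] $\big|\sum_{L<x<R}\phi(y_x)^2\big(\ind_{x\text{ peak}}-\frac14\sech^2y_x\big)\big|\le\sqrt N\log^2N$.
\end{itemize}
Let $\cG$ be the set of good paths. Let $\partial\cG$ be the set of good paths that are within two flips of a path which is not good.

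On $\cG$ we use the Hopf--Cole variables $v_x:=e^{-\gamma\xi_x}$ of G\"artner \cite{Gar} to define
\[
S_\pm:=\gamma\sum_{x=L}^Re^{\pm\omega\gamma x}(1-v_x),\qquad X:=\sqrt{S_+S_-},\qquad \zeta:=\frac{X-\bar X(\gs_0)}s .
\]
Define $x_1\in\mathbb R$ by $e^{2\omega\gamma x_1}=S_+/S_-$, and let $a_x:=\cosh(\omega\gamma(x-x_1))$. Then
\begin{equation}\label{Xa}
X=\gamma\sum_{x=L}^Ra_x(1-v_x),\qquad X\cosh(\omega\gamma(x_1-x_0))=\gamma\sum_{x=L}^R\cosh(\omega y_x)(1-v_x).
\end{equation}

\begin{lemma}\label{coord}
On $\cG$, we have $\gamma(x_1-x_0)=\tO(N^{-1/2})$ and $\zeta=\tO(1)$. Moreover,
\begin{gather}
\zeta=\alpha\tau+Y+\tO(N^{-1/2}),\qquad Y:=\frac\gamma s\sum_{x=1}^{2\ell}\Theta(h^\ell_x)\big(\eta_{L+x}-\tanh h_x^\ell\big),\label{lin}\\
\sum_{x\in(L,R)\text{ peak}}a_x^2v_x^2=\frac Q{4\gamma}+\tO(\sqrt N),\label{qv}
\end{gather}
and \eqref{qv} also holds for the sum over valleys.

If both ends of an edge $(\xi,\xi^x)$ are good, then $\gamma x_1$ changes by $\tO(N^{-2})$ along this edge, and
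\begin{equation}\label{grad}
\nabla_x\zeta=\begin{cases}0&\text{if }x\notin(L,R),\\ 2\gamma^2a_xv_x/s+O(N^{-5/2})&\text{if }x\in(L,R),\ \xi_x\ge3,\\ \tO(N^{-3/2})&\text{if }x\in(L,R),\ \xi_x=2.\end{cases}
\end{equation}
For a given $\xi$, the last case occurs for $\tO(1)$ sites.
\end{lemma}

\begin{proof}
By (G3),
\[
v_x=\frac{\cosh y_x}{\cosh\gamma\ell}\big(1-\gamma(\xi_x-\bar\xi_x)\big)+\tO(N^{-1}).
\]
So $e^{\mp\omega\gamma x_0}S_\pm=\bar X(\gs_0)+\tO(N^{-1/2})$, which gives the first two claims. It also gives $a_xv_x=\phi(y_x)+\tO(N^{-1/2})$, and then \eqref{qv} follows from (G4). The version for valleys holds because peaks and valleys alternate.

By the second identity in \eqref{Xa} and by \eqref{id1},
\[
X=\bar X(\gs_0)+2d\,\Theta(\gs_0)\gamma(\ell-\ell^*)+\gamma^2\sum_{x=L}^R\phi(y_x)(\xi_x-\bar\xi_x)+\tO(N^{-1}).
\]
We have $\bar\xi_{L+x}-\bar\xi_{L+x-1}=\tanh h_x^\ell+O(\gamma^2)$, so a summation by parts yields \eqref{lin}.

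Flipping a peak $x\in(L,R)$ with $\xi_x\ge3$ decreases $S_\pm$ by $\gamma(e^{2\gamma}-1)e^{\pm\omega\gamma x}v_x$. By (G2), a peak with $\xi_x=2$ lies within $\log^3N$ of $L$ or $R$. Flipping it detaches a piece of area $\tO(1)$, and so changes $S_\pm$ by $\tO(N^{-2})$. Since $S_\pm$ are of order one, the remaining claims follow.
\end{proof}

\subsubsection*{Weights near the saddle}
Let $k_*:=\gl d^{3/2}\sqrt{\gamma/\pi}\,e^{-2V(\gs_0)/\gamma}$. By \eqref{kasym}, uniformly in the window,
\begin{equation}\label{ktau}
k(\ell)\sim k_*e^{\tau^2/2}.
\end{equation}
A quantity is called \emph{negligible} if it is $O(N^{-a}k_*)$ for every $a$. Let $\Phi$ be the standard normal distribution function. On $\cG$, set
\[
\psi:=e^{-\zeta^2/2},\qquad \Psi:=\max\big(\psi,\ |\Phi(\zeta)-\ind_{\tau>0}|\big).
\]

\begin{lemma}\label{saddle}
\begin{itemize}
\item[(a)] The paths of the window that are not good have negligible weight.
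\item[(b)] For $p\in[1,2]$, the sum of $w\Psi^p$ over the good paths with given $L$ and $R$ is at most $Ck_*e^{-c(p-1)\tau^2}$. Moreover, $w[\Psi^2;\partial\cG]$ is negligible.
\item[(c)] If $\gs=\gs_0$, then $w[\psi^2;\cG]\ge cNk_*$. If $\gs>\gs_0$, then
\[
\frac{\gamma^2(\omega^2-1)}{4\pi}\,w[\psi^2;\cG]\sim\cC_N .
\]
\item[(d)] If $\gs>\gs_0$, consider the edges between $\cW_1$ and $\cW_2$ whose ends are not both good. The total weight of their ends is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{ktau}, $k(\ell)\le k_*e^{C\log^2N}$. By \eqref{kexp} and Lemma \ref{renewal}, the paths violating (G1) weigh at most $N^Ck_*e^{C\log^2N-c\log^3N}$.

Under $\bP_{h^\ell}(\cdot\mid\Exc)$, each of (G2)--(G4) fails with probability at most $e^{-c\log^3N}$. This follows from the bounded differences inequality under $\bP_{h^\ell}$, the bound $\bP_{h^\ell}(\Exc)\ge cN^{-1/2}$, and left-right symmetry.

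(b) Let $|\theta|\le C\log N$ and $h_x:=h^\ell_x+\theta\gamma\Theta(h_x^\ell)/s$. This field is antisymmetric, and $h-h^\ell=\tO(N^{-1/2})$. Lemma \ref{exc} and a Taylor expansion give, uniformly,
\begin{equation}\label{laplace}
\bbE_\ell\,e^{\theta Y}=\frac{\bP_h(\Exc)}{\bP_{h^\ell}(\Exc)}\prod_x\frac{\cosh h_x}{\cosh h^\ell_x}\,e^{-(h_x-h_x^\ell)\tanh h_x^\ell}\sim e^{\chi\theta^2/2}.
\end{equation}

We have $\Psi\le e^{\theta\zeta+\theta^2/2}$ whenever $\theta\tau\le0$, with the convention $\theta\ge0$ if $\tau=0$. Take $\theta=-\alpha\tau/(1+p\chi)$. By \eqref{lin}, \eqref{ktau}, \eqref{laplace} and $\alpha^2=1+\chi$, the sum to be bounded is at most
\[
Ck_*\exp\Big(\frac{\tau^2}2-\frac{p\alpha^2\tau^2}{2(1+p\chi)}\Big)=Ck_*\exp\Big(-\frac{(p-1)\tau^2}{2(1+p\chi)}\Big).
\]

By (G1) and (G2), a flip applied to a good path changes $L_{\max}$ by at most $\log^3N$. So a path of $\partial\cG$ either satisfies $|\tau|\ge c\log N$, or is within two flips of a path covered by (a). This proves the second claim.

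(c) By \eqref{laplace}, $Y$ converges in law to a centered Gaussian variable of variance $\chi$. Hence, locally uniformly in $\tau$,
\[
e^{\tau^2/2}\,\bbE_\ell\big[\psi^2;\text{(G2)--(G4)}\big]\longrightarrow(1+2\chi)^{-1/2}\exp\Big(-\frac{\tau^2}{2(1+2\chi)}\Big).
\]
The limit has integral $\sqrt{2\pi}$, and (b) provides domination.

The weight of the rest of the path, summed over the positions of the excursion, is $\sum_au^K_au^K_{N-\ell-a}$ with $K=\log^3N$. By Lemma \ref{renewal} this is at least $c(N-\ell+1)$, which settles the case $\gs=\gs_0$. When $\gs>\gs_0$ it is equivalent to $(N-\ell^*)\rho^2e^{(\gs-\gs_0)/d}$, so that
\[
w[\psi^2;\cG]\sim(N-\ell^*)\rho^2e^{(\gs-\gs_0)/d}\,k_*\sqrt{\pi/(d\gamma)} .
\]
Comparing with \eqref{defC} gives the claim.

(d) The lower end of such an edge lies in $\cW_1$ and has two adjacent excursions with sizes $m\ge m'$ such that $m\le\ell^*<m+m'$. If $m'\le\log^3N$, then both ends are in the window and (a) applies.

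Otherwise let $y:=\min(\gamma m',\gs_0/2)$, so that $\gamma m\ge\gs_0-y$. Since $V'$ is nonnegative and strictly decreasing on $[0,\gs_0]$,
\[
V(\gamma m)+V(\gamma m')-V(\gs_0)\ge\int_0^y\big(V'(t)-V'(t+\gs_0/2)\big)\dd t\ge c\gamma m' .
\]
By \eqref{kup} and Lemma \ref{renewal}, these paths weigh at most $N^Ck_*e^{-c\log^3N}$.
\end{proof}

\subsection{The case $\gs=\gs_0$}
Take $f:=\psi\ind_\cG$. Edges with exactly one good end give a negligible contribution to $\cD(f)$, by Lemma \ref{saddle}(b). By \eqref{grad}, the edges with two good ends contribute at most
\[
CN^{-2}w[(1+\zeta^2)\psi^2;\cG]\le CN^{-2}w[\psi^{3/2};\cG]\le CN^{-2}\sum_{t\ge0}(t+1)k_*e^{-ct^2/N}\le CN^{-1}k_* .
\]
On the other hand $w[f^2;\gO_N]\ge cNk_*$, and $\mu(\cG)\to0$ by \eqref{nolarge}. Hence $\Trel\ge cN^2$.

\subsection{The case $\gs>\gs_0$}
Let $f_*:=\Phi(\zeta)$ on $\cG$, and $f_*:=\ind_{\cW_2}$ elsewhere. For $\xi\in\cG$ and a peak $x\in(L,R)$, set
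\[
J_*(\xi,x):=\frac{\gamma^2}{\sqrt{2\pi}\,s}\,\psi\,a_xv_x ,
\]
and let $J_*:=0$ on all other edges. Note that $\cC_N$ is of order $N^{-1/2}k_*$.

\begin{lemma}\label{energy}
We have $w\big[\sum_{x\text{ peak}}(r_x\nabla_xf_*-J_*)^2;\gO_N\big]=o(\cC_N)$ and $\cD(f_*)\sim\cC_N$.
\end{lemma}

\begin{proof}
Consider an edge whose ends are not both good. Then $|\nabla_xf_*|+|J_*|$ is bounded by $|\nabla_x\ind_{\cW_2}|$, plus $C\Psi$ evaluated at the good end if there is one. That end lies in $\partial\cG$. By Lemma \ref{saddle}(b) and (d), these edges contribute a negligible amount.

On the other edges we use \eqref{grad}. It gives $r_x\nabla_xf_*=(1+\tO(N^{-1}))J_*$, except for $\tO(1)$ peaks per path. At those peaks both terms are $\tO(N^{-3/2})\psi$. Since $w[\psi^2;\cG]\le CN^2\cC_N$, the first claim follows. Then, by \eqref{qv}, \eqref{defs} and Lemma \ref{saddle}(c),
\[
\cD(f_*)\sim2\cdot\frac{\gamma^4}{2\pi s^2}\cdot\frac Q{4\gamma}\,w[\psi^2;\cG]=\frac{\gamma^2(\omega^2-1)}{4\pi}\,w[\psi^2;\cG]\sim\cC_N .\qedhere
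\]
\end{proof}

The weight $w(\cG)\le k_*e^{C\log^2N}$ is exponentially smaller than $w_1$ and $w_2$. So $\Var_\mu(f_*)\sim\mu(\cW_1)\mu(\cW_2)$, and Lemma \ref{energy} completes the proof of Proposition \ref{lower}.

\section{Upper bounds on the relaxation time}\label{sec:up}

\subsection{Stating the results}
Theorem \ref{main} follows from Proposition \ref{lower} and the next statement.

\begin{proposition}\label{upper}
We have
\[
\Trel\le\begin{cases}(1+o(1))\,N/I&\text{if }\gs<\gs_0,\\ CN^2&\text{if }\gs=\gs_0,\\ (1+o(1))\,\dfrac{w_1w_2}{(w_1+w_2)\,\cC_N}&\text{if }\gs>\gs_0.\end{cases}
\]
\end{proposition}

The first two cases rely on a Poincar\'e inequality for paths without long excursions.

\begin{proposition}\label{restricted}
Let $\gs_1<\gs_0$. There is a constant $C$ such that, whenever $\log^3N\le K\le N$ and $\gamma K\le\gs_1$, every $f$ satisfies
\[
\mu\big[(f-\mu(f\mid\gO_N^K))^2\ind_{\gO_N^K}\big]\le C\sqrt{KN}\,\cE(f).
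\]
\end{proposition}

When $\gs<\gs_0$, the choice $K=N$ already gives $\Trel\le CN$.

The sharp constants come from a summation by parts. For a function $J(\xi,x)$ on edges,
\begin{equation}\label{parts}
\mu\Big[\sum_{x\text{ peak}}J\,\nabla_xf\Big]=\mu[f\dv J],
\end{equation}
where
\begin{equation}\label{defdiv}
\dv J(\xi):=\sum_{x\text{ peak}}J(\xi,x)-e^{2\gamma}\sum_{x\text{ valley}}\gl^{-\ind_{\{\xi_x=0\}}}J(\xi^x,x).
\end{equation}

\subsection{Splitting excursions}
We write paths as words in the steps $\sU$ (up) and $\sD$ (down). An excursion of size at least $2$ can be written uniquely as $\sU p\,\sU p'\sD\sD$, where $p$ and $p'$ are nonnegative paths from $0$ to $0$, possibly empty. To \emph{split} it is to perform the move
\[
\sU p\,\sU p'\sD\sD\ \longmapsto\ \sU p\sD\;\sU p'\sD .
\]
The inverse move merges two adjacent excursions. It multiplies the weight by $\gl^{-1}e^{2\gamma m'}$, where $m'$ is the size of the right one.

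Fix $0<j<n\le N$. For $\xi\in\gO_n$, let $m_j(\xi)$ be the size of the excursion that has $2j$ in its interior, with $m_j=0$ if $\xi_{2j}=0$. If $m_j>0$, let $\sS\xi$ be the path obtained by splitting this excursion. The \emph{depth} $D_j(\xi)$ is the number of iterations of $\sS$ needed to create a zero at $2j$. Each splitting creates exactly one zero. Hence
\begin{equation}\label{depth}
\text{within one excursion, fewer than $2^i$ interior points $2j$ satisfy }D_j\le i .
\end{equation}

For $\Gamma\subset\gO_n$, let $\cD_{\Gamma,j}(f):=w[\sum_xr_x(\nabla_xf)^2;\Gamma]$, where the sum is over the peaks of the excursion that has $2j$ in its interior. We have the following Hardy inequality.

\begin{lemma}\label{hardy}
\begin{itemize}
\item[(a)] Let $K\le N$ with $\gamma K\le\gs_1<\gs_0$. Let $\Gamma\subset\{m_j\le K\}$ be stable under flips of peaks. Then, for all $i\ge0$,
\[
w[f^2;\Gamma\cap\{D_j\ge i\}]\le Ce^{-ci}\,w[f^2;\Gamma]+CK\,\cD_{\Gamma,j}(f).
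\]
\item[(b)] If $\gs=\gs_0$, then $\mu(f^2)\le C\sqrt N\,\mu[f^2\ind_{\{\xi_{2j}=0\}}]+CN^2\cE(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat both parts together, with $\Gamma=\gO_N$ and $K=N$ in (b).

\emph{Step 1: the cost of a splitting.} We go from $\xi$ to $\sS\xi$ by moving the last $\sD$ of the excursion to the left, across $\sU p'\sD$. This takes at most $K$ flips of peaks, and only the last flip creates a zero.

An edge $(\xi',\xi'^x)$ of this route determines $\xi$. Indeed, it suffices to take the $\sD$ that follows the peak $x$ and move it back to the end of the excursion of $\xi'$ containing $x$. Also $w(\xi)\le e^{2\gs}w(\xi')$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{move}
w[(f-f\circ\sS)^2;\Gamma\cap\{D_j\ge1\}]\le CK\,\cD_{\Gamma,j}(f).
\end{equation}

\emph{Step 2: counting preimages.} Let
\[
\varrho_i:=\max_{\xi'\in\Gamma}\frac{w(\{\xi\in\Gamma:\sS^i\xi=\xi'\})}{w(\xi')},\qquad \varrho_0=1 .
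\]
Suppose that $m_j(\xi')=m>0$. Then $\xi'$ has at most two preimages in $\Gamma$, obtained by merging the excursion around $2j$ with its left or its right neighbor. The right neighbor must have size at most $K-m$. If $m=0$ there is at most one preimage. In all cases the preimages have total weight at most $\varrho(m)w(\xi')$, where
\[
\varrho(m):=\frac{e^{2\gamma m}+e^{2\gamma(K-m)}}\gl\le\frac{1+e^{2\gamma K}}\gl .
\]
Recall that $1+e^{2\gs_0}=\gl$. In case (a), we thus have $\varrho_i\le e^{-ci}$.

In case (b), $\varrho(m)\le1$ for all $m$, and $\varrho(m)\le1-cN^{-1/2}$ for $\sqrt N\le m\le N-\sqrt N$. Along a chain of preimages $m_j$ increases strictly, so it takes at most $2\sqrt N+2$ values outside this range. Hence $\varrho_i\le Ce^{-ci/\sqrt N}$.

\emph{Step 3: conclusion.} Let $A_i^2$ and $B_i^2$ be the sums of $wf^2$ and of $w(f-f\circ\sS)^2$ over $\Gamma\cap\{D_j=i\}$. Telescoping along the iterates of $\sS$ and using Minkowski's inequality,
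\[
A_i\le\sqrt{\varrho_i}\,A_0+\sum_{l=1}^i\sqrt{\varrho_{i-l}}\,B_l .
\]
By Young's convolution inequality,
\[
\sum_{l\ge i}A_l^2\le2A_0^2\sum_{l\ge i}\varrho_l+2\Big(\sum_{l\ge0}\sqrt{\varrho_l}\Big)^2\sum_{l\ge1}B_l^2 .
\]
Inserting \eqref{move} and the bounds of Step 2 proves (a) and (b).
\end{proof}

\subsection{The induction: proof of Proposition \ref{restricted}}
We follow the bisection method with averaged overlaps, see \cite{Mar}. Lemma \ref{hardy} will control the event that an excursion covers much of the overlap.

Keep $\gamma$ and $K$ fixed. For $n\le N$, let $T(n)$ be the relaxation time of the chain restricted to $\gO_n^K$. We claim that, for a suitable constant $n_0$ and $n_0\le n\le N$,
\begin{equation}\label{rec}
T(n)\le\frac{11}9\,\bar T+C\min(K,n),\qquad \bar T:=\max_{m\le3n/5}T(m).
\end{equation}
The restricted chain is irreducible, so $T(n)\le C$ for $n\le n_0$. Since $\frac{11}9\sqrt{3/5}<1$ and $\min(K,n)\le\sqrt{Kn}$, \eqref{rec} gives $T(n)\le C\sqrt{Kn}$ by induction. This proves the proposition.

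To prove \eqref{rec}, we work with the normalized weight on $\gO_n^K$, its norm $\|\cdot\|$ and its Dirichlet form $\cE'$. Let $f$ be centered with $\|f\|=1$. Choose ten disjoint integer intervals $[a,b]\subset[2n/5,3n/5]$ with $b-a\ge n/100$.

For one of these intervals, let $2\mathsf l$ be the last zero in $[0,2b]$ and $2\mathsf r$ the first zero in $[2a,2n]$. Let $\cF_1$ be generated by $\mathsf l$ and the path after $2\mathsf l$. Let $\cF_2$ be generated by $\mathsf r$ and the path before $2\mathsf r$. Let $f_i$ be the conditional expectation of $f$ given $\cF_i$, and let $\Delta_i:=\|f-f_i\|^2$.

Given $\cF_1$, the path before $2\mathsf l$ has the equilibrium law on $\gO^K_{\mathsf l}$. So $\Delta_1$ is at most $\bar T$ times the contribution to $\cE'(f)$ of the sites $x<2b$. The same holds for $\Delta_2$ with the sites $x>2a$. A site is counted twice for at most one of the ten intervals. We may therefore choose the interval so that
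\begin{equation}\label{overlap}
\Delta_1+\Delta_2\le\tfrac{11}{10}\,\bar T\,\cE'(f).
\end{equation}

Let $q:=\|f_1\|^2+\|f_2\|^2=2-\Delta_1-\Delta_2$. We have $q=\langle f,f_1+f_2\rangle\le(q+2\langle f_1,f_2\rangle)^{1/2}$. This implies $q-1\le2|\langle f_1,f_2\rangle|$, that is,
\begin{equation}\label{angle}
1\le\Delta_1+\Delta_2+2|\langle f_1,f_2\rangle| .
\end{equation}

Set $t:=\lfloor n/300\rfloor$, $\cB_1:=\{\mathsf l\le b-t\}\in\cF_1$ and $\cB_2:=\{\mathsf r\ge a+t\}\in\cF_2$. Outside $\cB_1\cup\cB_2$, the joint law of the two outer pieces has density
\[
\frac{u^K_{\mathsf l-\mathsf r}\,u^K_n}{u^K_{\mathsf l}\,u^K_{n-\mathsf r}}
\]
with respect to the product of their marginals. By Lemma \ref{renewal}, this density is within any given $\gep$ of $1$ if $n_0$ is large. The $f_i$ are centered and $\|f_i\ind_{\cB_i}\|\le\|f\ind_{\cB_i}\|$. It follows that
\[
|\langle f_1,f_2\rangle|\le\gep+2\|f\ind_{\cB_1}\|+\|f\ind_{\cB_2}\| .
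\]

On $\cB_1$, the $t$ points $2j$ with $b-t<j\le b$ lie inside one excursion. By \eqref{depth}, at least half of them have $D_j>\lfloor\log_2(t/2)\rfloor$. We average Lemma \ref{hardy}(a) over these $j$, with $\Gamma=\gO_n^K$ and with $\min(K,n)$ in place of $K$. This gives
\[
\|f\ind_{\cB_1}\|^2\le Ct^{-c}+C\min(K,n)\,\cE'(f),
\]
and likewise for $\cB_2$. Now use $z\le\gep+z^2/\gep$, with $\gep$ small and then $n_0$ large. We obtain
\[
2|\langle f_1,f_2\rangle|\le\tfrac1{10}+C\min(K,n)\,\cE'(f).
\]
With \eqref{overlap} and \eqref{angle}, this proves \eqref{rec}.\qed

\subsection{The case $\gs=\gs_0$}
Let $j=\lfloor N/2\rfloor$ and $K=\lceil N/2\rceil$, so that $\{\xi_{2j}=0\}\subset\gO_N^K$. Add a constant to $f$ so that $\mu(f\mid\gO_N^K)=0$. Lemma \ref{hardy}(b) and Proposition \ref{restricted} give
\[
\Var_\mu(f)\le\mu(f^2)\le C\sqrt N\cdot N\,\cE(f)+CN^2\cE(f)\le CN^2\cE(f).
\]

\subsection{The case $\gs<\gs_0$}
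Let $f$ be an eigenfunction for the spectral gap, with $\mu(f)=0$ and $\mu(f^2)=1$. By Proposition \ref{lower}, $\cE(f)\le C/N$. We must show that $\liminf N\cE(f)\ge I$.

Fix a small $\delta>0$ and set $K:=\lfloor\delta N\rfloor$. Call an excursion \emph{long} if its size exceeds $K$. Let $M(\xi)$ be the number of excursions with size in $(K/2,K]$. Constants below do not depend on $\delta$ unless this is indicated.

\emph{Step 1: the measure $f^2\mu$ is carried by paths with a long excursion.} By \eqref{nolarge}, $\mu(f\mid\gO_N^K)\to0$. So Proposition \ref{restricted} gives
\begin{equation}\label{small}
\mu[f^2\ind_{\{L_{\max}\le K\}}]\le C\sqrt\delta+o(1).
\end{equation}
Let $i:=\lfloor\log_2(K/8)\rfloor$. By \eqref{depth}, $M\le\frac4K\sum_j\ind_{\{m_j\le K,\,D_j>i\}}$. Apply Lemma \ref{hardy}(a) with $\Gamma_j=\{m_j\le K\}$, and note that $\sum_j\cD_{\Gamma_j,j}\le K\cD$. We obtain
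\begin{equation}\label{medium}
\mu(f^2M)\le CNK^{-1-c}+CK\cE(f)\le C\delta+o(1).
\end{equation}

\emph{Step 2: a sharp Hardy inequality.} With $\hh$ and $\sg$ as in \eqref{ode}, set $g_x:=\sg(x/N)/N$. Let $J(\xi,x):=g_x$ if $x$ lies in a long excursion of $\xi$, and $J(\xi,x):=0$ otherwise. Since $J\ge0$ and $r_x\ge(1+e^{2\gamma})^{-1}$,
\[
J\,\nabla_x(f^2)\le2Jf\,\nabla_xf\le r_x(\nabla_xf)^2+(1+e^{2\gamma})J^2f^2 .
\]
Applying \eqref{parts} to $f^2$ gives
\begin{equation}\label{sharp}
\cE(f)\ge\mu(f^2\Lambda),\qquad \Lambda:=\dv J-(1+e^{2\gamma})\sum_{x\text{ peak}}J^2 .
\end{equation}

A zero $x$ contributes to \eqref{defdiv} only if the sizes of its two adjacent excursions add up to more than $K$. In that case one of them is long or is counted by $M$.

Inside a long excursion $[L,R]$, peaks and valleys alternate, and $\ind_{x\text{ peak}}-\ind_{x\text{ valley}}=(\eta_x-\eta_{x+1})/2$. Since $\eta_{L+1}=1$ and $\eta_R=-1$,
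\[
\sum_{L<x<R}g_x(\ind_{x\text{ peak}}-\ind_{x\text{ valley}})-\frac{g_L+g_R}\gl=\frac d2(g_L+g_R)+\frac12\sum_{L<x\le R}(g_x-g_{x-1})\eta_x .
\]
The other terms of $\Lambda$ coming from this excursion add up to $-2\sum_{x\text{ peak}}(\gamma g_x+g_x^2)+O(N^{-2})$. Using \eqref{ode}, we find
\begin{equation}\label{Lam}
N\Lambda\ge\sum_{[L,R]\text{ long}}\Lambda_{L,R}-CM-\frac{C}{\delta N},
\end{equation}
where, with $\hh$ evaluated at $x/N$,
\[
\Lambda_{L,R}:=\frac d2\Big(\sg\big(\tfrac LN\big)+\sg\big(\tfrac RN\big)\Big)-\frac\kappa{4N}\sum_{L<x\le R}\cosh^2\hh\,\big(\eta_x\tanh\hh+2\cdot\ind_{x\text{ peak}}\big).
\]

\emph{Step 3: a one-block estimate.} This is the standard argument of \cite{GPV}. Cut $[0,2N]$ into blocks of $n$ steps, with $n$ fixed. For the $i$-th block, let $\bar\eta_i$ be the mean increment and $\Pi_i$ the number of interior local maxima. Set
\[
Y_i:=\big|\Pi_i/n-(1-\bar\eta_i^2)/4\big|
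\]
if the block lies in the interior of a long excursion, and $Y_i:=0$ otherwise.

Condition on the block lying in the interior of a long excursion, and on the path outside the interior of the block. The resulting law $\pi$ is within a factor $2$ of the uniform law on the positive paths with the given endpoints.

For independent steps with mean $\bar\eta_i$, the prescribed sum has probability at least $1/(n+1)$. Given this sum, the path stays positive with probability at least $1/n$, as one sees by shifting the steps cyclically. The bounded differences inequality therefore gives $\pi(Y_i)\le\gep_n$, where $\gep_n\to0$ uniformly in the conditioning.

Flips inside the block connect the support of $\pi$. So $\Var_\pi(f)$ is at most $C(n)$ times the Dirichlet form of these flips. Moreover, $\pi(f^2Y_i)\le2\gep_n\pi(f^2)+2\Var_\pi(f)$. Summing over the blocks,
\begin{equation}\label{oneblock}
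\frac nN\sum_i\mu(f^2Y_i)\le4\gep_n+\frac{C(n)}N\cE(f).
\end{equation}

\emph{Step 4: conclusion.} For all $\bar\eta$ we have $\bar\eta\tanh\hh+(1-\bar\eta^2)/2\le(1+\tanh^2\hh)/2$. Applying this in each block,
\[
\Lambda_{L,R}\ge\cI\Big(\frac LN,\frac RN\Big)-\frac{Cn}N\sum_{\text{blocks in }[L,R]}Y_i-\frac Cn-\frac{Cn}N,
\]
where
\[
\cI(a,b):=\frac d2\big(\sg(a)+\sg(b)\big)-\frac\kappa8\int_a^b(\cosh^2\hh+\sinh^2\hh).
\]
By \eqref{ode}, $d\,|\sg'|/2\le\frac\kappa8(\cosh^2\hh+\sinh^2\hh)$. So $\cI$ is nondecreasing in $a$ and nonincreasing in $b$, and $\cI(a,b)\ge\cI(0,2)$. Using \eqref{ode} again,
\[
\frac d2\big(\sg(0)+\sg(2)\big)=-\frac12\int_0^2(\sg\tanh\hh)'=\int_0^2\Big(\frac\kappa4\sinh^2\hh+\frac\kappa8+\frac12\sg^2\sech^2\hh\Big),
\]
and therefore $\cI(0,2)=I$.

There are at most $1/\delta$ long excursions. Combining the last bounds with \eqref{small}--\eqref{oneblock},
\[
N\cE(f)\ge I(1-C\sqrt\delta)-C\delta-C\gep_n-\frac C{\delta n}-o(1).
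\]
We let $N\to\infty$, then $n\to\infty$, and finally $\delta\to0$.

\subsection{The case $\gs>\gs_0$}
We show that $f_*$ is an almost optimal test function, because $J_*$ is almost divergence free. This follows the general scheme of the potential-theoretic approach to the Eyring--Kramers formula \cite{BEGK,LMS}. Let $\cG^\circ$ be the set of good paths all of whose neighbors are good.

\begin{lemma}\label{divfree}
We have $w[\,|\dv J_*|;\cG^\circ]=o(\cC_N)$, and $w[(\dv J_*)^2;\gO_N\setminus\cG^\circ]$ is negligible.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{upper} for $\gs>\gs_0$, from Lemma \ref{divfree}]
Let $f$ be an eigenfunction for the spectral gap. By Proposition \ref{lower}, $\cE(f)/\Var_\mu(f)$ is exponentially small. By Proposition \ref{wells}, the means of $f$ on the two wells are then different. After an affine change we may assume that they are $0$ on $\cW_1$ and $1$ on $\cW_2$. The same two propositions give
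\[
\Var_\mu(f)\sim\mu(\cW_1)\mu(\cW_2),\qquad \cD(f)\le(1+o(1))\cC_N,\qquad w[(f-\ind_{\cW_2})^2;\gO_N]\le N^Ck_* .
\]
It remains to show that $\cD(f)\ge(1-o(1))\cC_N$.

Truncate $f$ to $[0,1]$. This increases neither $\cD(f)$ nor $|f-\ind_{\cW_2}|$. Set $\bar f:=f-f_*$. Then $|\bar f|\le1$ and $\cD(\bar f)\le C\cC_N$. By Lemma \ref{saddle}(b), $w[\bar f^2;\gO_N]\le N^Ck_*$. By \eqref{parts}, the bilinear form associated with $\cD$ satisfies
\[
\cD(f_*,\bar f)=w[\bar f\dv J_*;\gO_N]+w\Big[\sum_{x\text{ peak}}(r_x\nabla_xf_*-J_*)\nabla_x\bar f;\gO_N\Big].
\]
The second term is $o(\cC_N)$ by Lemma \ref{energy} and the Cauchy--Schwarz inequality. The first term is $o(\cC_N)$ by Lemma \ref{divfree}: we use $|\bar f|\le1$ on $\cG^\circ$, and Cauchy--Schwarz on its complement. Hence
\[
\cD(f)\ge\cD(f_*)+2\cD(f_*,\bar f)=(1-o(1))\cC_N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{divfree}]
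If an edge carries $J_*\ne0$ and has an end outside $\cG^\circ$, then its upper end lies in $\partial\cG$. The second claim therefore follows from Lemma \ref{saddle}(b).

Now let $\xi\in\cG^\circ$, and assume first that $0<L$ and $R<2N$. Only the valleys in $[L,R]$ contribute to \eqref{defdiv}. For such a valley, $e^{2\gamma}v_x(\xi^x)=v_x(\xi)$. By Lemma \ref{coord},
\[
\frac{(\psi a_x)(\xi^x)}{(\psi a_x)(\xi)}=\begin{cases}1-2\gamma^2\zeta a_xv_x/s+\tO(N^{-2})&\text{if }L<x<R,\\ 1+\tO(N^{-3/2})&\text{if }x\in\{L,R\}.\end{cases}
\]
Since $v_L=v_R=1$, we obtain
\begin{equation}\label{twoterms}
\dv J_*=\frac{\gamma^2\psi}{\sqrt{2\pi}\,s}\big(\Sigma_1+\Sigma_2+\tO(N^{-1})\big),
\end{equation}
where
\[
\Sigma_1:=\sum_{L<x<R}a_xv_x(\ind_{x\text{ peak}}-\ind_{x\text{ valley}})-\frac{a_L+a_R}\gl,\qquad
\Sigma_2:=\frac{2\gamma^2\zeta}s\sum_{x\in(L,R)\text{ valley}}a_x^2v_x^2 .
\]
By \eqref{qv} and \eqref{defs},
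\[
\Sigma_2=\frac{\omega^2-1}2\,s\zeta+\tO(N^{-1}).
\]

For $\Sigma_1$ we use the exact identities
\[
v_{x-1}+v_{x+1}-2\cosh\gamma\;v_x=2\sinh\gamma\;v_x(\ind_{x\text{ peak}}-\ind_{x\text{ valley}}),\qquad a_{x-1}+a_{x+1}=2\cosh(\omega\gamma)\,a_x ,
\]
valid for $L<x<R$. Summing by parts, with $v_{L+1}=v_{R-1}=e^{-\gamma}$,
\[
\Sigma_1=\frac{\cosh\omega\gamma-\cosh\gamma}{\sinh\gamma}\sum_{L<x<R}a_xv_x+\frac{a_{L+1}+a_{R-1}-e^{-\gamma}(a_L+a_R)}{2\sinh\gamma}-\frac{a_L+a_R}\gl .
\]
Let $t:=\gamma\ell$ and $\beta:=\cosh(\omega\gamma(x_1-x_0))$. By \eqref{Xa},
\[
\gamma\sum_{L<x<R}a_xv_x=\frac{2\beta}\omega\sinh\omega t-X+O(\gamma).
\]
Also $a_L+a_R=2\beta\cosh\omega t$ and $a_{L+1}+a_{R-1}=2\beta\cosh\omega(t-\gamma)$. Substituting,
\[
\Sigma_1=-\frac{\omega^2-1}2\,X+\beta\,\mathsf b(t)+O(N^{-1}).
\]
By Lemma \ref{coord}, $\beta=1+\tO(N^{-1})$. Since $\mathsf b'(\gs_0)=0$, we have $\mathsf b(t)=\mathsf b(\gs_0)+\tO(N^{-1})$. The last identity in \eqref{id1} then gives
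\[
\Sigma_1=-\frac{\omega^2-1}2\,s\zeta+\tO(N^{-1}).
\]

Thus $\Sigma_1$ and $\Sigma_2$ cancel in \eqref{twoterms}, and $\dv J_*=\tO(N^{-5/2})\psi$. If $L=0$ or $R=2N$, one of the two boundary valleys is absent, and the same computation gives $\dv J_*=O(N^{-3/2})\psi$.

There are $\tO(N^{3/2})$ pairs $(L,R)$ in the window, and $\tO(N^{1/2})$ of them have $L=0$ or $R=2N$. By Lemma \ref{saddle}(b) with $p=1$,
\[
w[\,|\dv J_*|;\cG^\circ]=\tO(N^{-1})\,k_*=o(\cC_N).\qedhere
\]
\end{proof}

This completes the proofs of Proposition \ref{upper} and Theorem \ref{main}.

\section{Mixing time: proof of Corollary \ref{mix}}\label{sec:mix}

Let $P_t$ be the semigroup of the chain, and note that $\mu_{\min}:=\min_\xi\mu(\xi)\ge e^{-CN}$.

Suppose that $\gs<\gs_0$. The standard bound $\Tmix(\gep)\le\Trel\log(1/(\gep\mu_{\min}))$, see \cite{LP}, gives $\Tmix(\gep)\le CN^2$.

For the lower bound we use Davies' method \cite{Dav}. Fix $a>0$ and let $\varphi:=aA/N$. A flip changes $\varphi$ by $2a/N$, so $\cE(e^\varphi f,e^{-\varphi}f)\ge-Ca^2N^{-1}\mu(f^2)$ for all $f$. Hence $e^\varphi P_te^{-\varphi}$ has norm at most $e^{Ca^2t/N}$ on $L^2(\mu)$. The highest path $\wedge$ has area $N^2$, and therefore
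\[
P_t\big(\wedge,\{A\le N^2/2\}\big)\le\mu_{\min}^{-1}\,e^{-aN/2+Ca^2t/N}.
\]
This tends to $0$ if $a$ is large and $t=cN^2$ with $c$ small. On the other hand $A\le NL_{\max}$, so $\mu(A\le N^2/2)\to1$ by \eqref{nolarge}. Hence $\Tmix(\gep)\ge cN^2$.

Suppose now that $\gs>\gs_0$. By Proposition \ref{wells} and the min-max principle, the second nonzero eigenvalue of minus the generator is at least $N^{-C}$. Let $f$ be a normalized eigenfunction for the spectral gap. By the spectral decomposition, the worst-case distance to equilibrium at time $t$ equals
\[
b_N\,e^{-t/\Trel}+o(1),\qquad b_N:=\tfrac12\|f\|_\infty\,\mu(|f|),
\]
uniformly in $t\ge N^{C+2}$. Taking $t=N^{C+2}$ shows that $b_N\le1+o(1)$.

Let $\cW$ be the lighter of the two wells. Then $\mu(\cW)\to0$ by Lemma \ref{wellweights}. By \cite[Theorem 2.8]{LY}, the chain started from $\mu(\cdot\mid\cW)$ is in $\cW$ at time $\Trel$ with probability tending to $e^{-1}$. Hence $b_N\ge1-o(1)$, and $\Tmix(\gep)\sim\log(1/\gep)\,\Trel$.\qed

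\end{document}
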